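\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defns}[thm]{Definitions}
\newcommand{\Cox}{\hfill $\Box$\medskip}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Tree}{{\bf T}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF THAT THE CONTACT PROCESS\\[.5ex]
ON A TREE HAS TWO PHASE TRANSITIONS}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:}
On the tree in which every vertex has $n+1\ge3$ neighbors, there is an
interval of infection rates for which the contact process can survive but
must eventually leave each finite set. We give a short, self-contained proof
of this theorem of Pemantle ($n\ge3$) and Liggett ($n=2$). At the first
critical value, a vertex at distance $k$ is reached with probability at most
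$n^{-k}$. This bound is summable against the usual weight function, and the
theorem follows by dominated convergence. The proof needs no numerical
estimates, and it uses neither extinction at the critical value nor a bound
on the expected size of the critical process. All of Pemantle's explicit
bounds on the critical values of these trees are then recovered by short
arguments.

\section{Introduction}\label{intro}

The subject of this paper is the intermediate phase of the contact process on
a homogeneous tree. Let $\Tree$ be the tree in which each vertex has $n+1$
neighbors, where $n\ge2$, and fix a vertex $\rho$. An infected vertex recovers
at rate $1$ and transmits the infection to each neighbor at rate $\lambda>0$.
On an integer lattice, an infection that lives forever also keeps returning to
its starting point. Pemantle [Pe] discovered that on a tree these two kinds of
survival have different thresholds.

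We work with the graphical representation [Li2, Part I, Section 1]. Each
vertex carries a rate $1$ Poisson process of recovery marks and each oriented
edge a rate $\lambda$ Poisson process of arrows, all independent. A {\em path}
moves forward in time, may jump along arrows, and avoids recovery marks. Let
$\xi^A(t)$ be the set of vertices reached at time $t$ by paths from
$A\times\{0\}$, and write $\xi=\xi^{\{\rho\}}$. The process is increasing in
$A$ and in $\lambda$, and it is additive:
$\xi^A(t)=\bigcup_{x\in A}\xi^{\{x\}}(t)$. Reversing time and the direction of
the arrows preserves the law of the representation; this is duality. The upper
invariant measure $\overline\mu$ is the limit law of $\xi^\Tree(t)$. The
critical values are those of [Pe].

\begin{defns}
\begin{align*}
\lambda_1&=\inf\{\lambda:\P(\xi(t)\ne\emptyset\mbox{ for all }t)>0\},\\
\lambda_a&=\inf\{\lambda:\P(\rho\in\xi(t)\mbox{ for arbitrarily large }t)>0\},\\
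\lambda_b&=\inf\{\lambda:\textstyle\limsup_t\P(\rho\in\xi(t))>0\},\\
\lambda_2&=\inf\{\lambda:\textstyle\liminf_t\P(\rho\in\xi(t))>0\},\\
\lambda_c&=\inf\{\lambda:\mbox{the law of $\xi(t)$ given $\xi(t)\ne\emptyset$
 tends to }\overline\mu\ne\delta_\emptyset\}.
\end{align*}
\end{defns}
These satisfy $\lambda_1\le\lambda_a\le\lambda_b\le\lambda_2\le\lambda_c$.
For $\lambda_1<\lambda<\lambda_a$ the infection can live forever, but it
visits each vertex only during a bounded set of times.

Pemantle proved $\lambda_1<\lambda_a$ for $n\ge3$ by estimating the two
numbers separately, and Liggett [Li1] settled $n=2$ with much finer estimates.
Stacey [St] then found a proof for all $n\ge2$ without estimates; see also
[Li2, Part I, Section 4]. His proof shows that the expected weight of the
infection, called $W(t)$ below, is less than $1$ at some time when
$\lambda=\lambda_1$. It rests on two substantial facts about the critical
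process, for which see Morrow, Schinazi and Zhang [MSZ]: the process dies out,
and $\E|\xi(t)|$ is bounded. Huang's extension to periodic trees [Hu] does
without the second fact but relies on the first.

We keep Stacey's final step and dispense with both facts. In their place is the
bound $n^{-k}$ on the probability of ever reaching a given vertex at distance
$k$, which takes two short lemmas to prove. No exponential growth rate is
introduced, so no continuity or monotonicity of such a rate has to be proved.
Beyond the graphical representation and basic probability, the only input is
that a Galton--Watson process with mean greater than $1$ can survive.

The ingredients have earlier sources. The weight function goes back to [Pe].
The bound $n^{-k}$ is known [Li2, Part I, Section 4], and Lemmas~\ref{branch}
and~\ref{hit} are versions of the embedded branching constructions of Lalley
and Sellke [LS] and Salzano and Schonmann [SS]. Lalley [La] related the spatial
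decay of hitting probabilities to decay in time. Hueter [Ht] used hitting
probabilities, together with thermodynamic formalism, to treat anisotropic
rates without first proving critical extinction. Fernley [Fe] sums weights over
geodesics in the same way as we do, in the limit of large degree. What is
offered here is a simpler route: the hitting bound, proved directly, is by
itself enough for Stacey's final step.

Section~\ref{homog} contains the entire proof of the main theorem.
Section~\ref{bounds} is not needed for it, and recovers the quantitative
statements of [Pe, Theorem 2.2]. We do not treat the results of [Pe] on
nonhomogeneous trees or on continuity of the survival probability.

\section{Homogeneous trees}\label{homog}

\begin{thm}\label{main}
For every $n\ge2$, \ $0<\lambda_1<\lambda_a\le\lambda_2<\infty$.
\end{thm}

Hang $\Tree$ from one of its ends, so that every vertex, including $\rho$, has
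one parent and $n$ children. Define the level $h$ by $h(\rho)=0$ and
$h(\mbox{child})=h(\mbox{parent})+1$. Let $\Tree(x)$ consist of $x$ and its
descendants, and let $\zeta(t)\subseteq\xi(t)$ be the process from $\rho$ that
uses only paths in $\Tree(\rho)$. For a descendant $x$ of $\rho$ at level $k$,
put
\[
u_k=\P(x\in\xi(t)\mbox{ for some }t),\qquad q_k(t)=\P(x\in\zeta(t)).
\]
By symmetry, $u_k$ is the probability of ever infecting any given vertex at
distance $k$ from $\rho$. Finally put
\[
W_r(t)=\E\sum_{x\in\xi(t)}r^{h(x)},\qquad W=W_{1/\sqrt n}.
\]
We begin with three routine observations.

\medskip\noindent(A) {\em The probability that $x$ is infected at some time in
$[s,t]$ is at most $e^{t-s}$ times the probability that it is infected at time
$t$.} Indeed, once $x$ is infected it stays so unless it meets a recovery mark.
This applies to both $\xi$ and $\zeta$.

\medskip\noindent(B) {\em On the event that some vertex is infected at
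arbitrarily large times, almost surely every finite set $C$ is wholly infected
at infinitely many integer times.} Indeed, whenever $x$ is infected at a
stopping time $t$, the conditional probability that $C$ is wholly infected at
time $\lceil t\rceil+1$ is at least a positive constant depending only on $x$,
$C$ and $\lambda$. Now use the conditional Borel--Cantelli lemma.

\medskip\noindent(C) {\em With $\mu=1/r+nr$ we have
$W_r(t)\le e^{(\lambda\mu-1)t}$, and $W_r(t)$ and $q_k(t)$ are continuous in
$\lambda$.} Give a path ending at $x$ the weight $r^{h(x)}$. The expected
number of paths of duration $t$ that follow a given $m$-step walk from $\rho$
is $e^{-t}(\lambda t)^m/m!$, and these walks have total weight $\mu^m$. So the
expected weight of all paths is $e^{(\lambda\mu-1)t}$. When $\lambda$ is raised
to $\lambda'$ by adding arrows, each new infected vertex needs a new path.
Hence $W_r(t)$ increases by at most
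$e^{(\lambda'\mu-1)t}-e^{(\lambda\mu-1)t}$. With $r=1$, the same bound applies
to the increase in $q_k(t)$.

\medskip
Taking $r=1$ in (C) already gives $\lambda_1\ge1/(n+1)>0$.

\begin{lem}\label{branch}
Let $k\ge1$ and $t>0$.

(a) If $\lambda\le\lambda_1$, then $q_k(t)\le n^{-k}$.

(b) If $q_k(t)>n^{-k/2}$, then $\inf_{s\ge0}\P(\rho\in\zeta(s))>0$.
\end{lem}

\noindent Proof: Let generation $0$ consist of $\rho$. The offspring of a
vertex $x$ in generation $j$ are those $y$, $k$ levels below $x$, for which a
path in $\Tree(x)$ joins $(x,jt)$ to $(y,(j+1)t)$. Members of one generation
use disjoint subtrees, and different generations use disjoint time intervals.
So this is a Galton--Watson process with mean $n^kq_k(t)$, and its $j$th
generation lies in $\zeta(jt)$. For $\lambda<\lambda_1$ it dies out, so its
mean is at most $1$. By (C) the same bound holds at $\lambda_1$, which
proves (a).

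For (b), take two independent graphical representations, with processes $\zeta$
and $\zeta'$, and keep only the offspring common to both. The mean is now
$n^kq_k(t)^2>1$, so this Galton--Watson process survives with some probability
$\delta>0$. By duality,
\[
\P(\rho\in\zeta(2jt))=\P(\zeta(jt)\cap\zeta'(jt)\ne\emptyset)\ge\delta
\quad\mbox{for all }j\ge0 .
\]
Then (A) gives $\P(\rho\in\zeta(s))\ge e^{-2t}\delta$ for all $s$. \Cox

The next lemma removes the restriction to a subtree and to a fixed time.

\begin{lem}\label{hit}
If $q_k(t)\le\theta^k$ for all $k\ge1$ and $t>0$, then $u_k\le\theta^k$ for
all $k$.
\end{lem}

\noindent Proof: Fix $k\ge1$. For an integer $R\ge k$, let $u_{k,R}$ be the
probability that a given vertex at distance $k$ is reached within time $R$ by a
path staying within distance $R$ of its starting vertex. Then
$u_{k,R}\uparrow u_k$ as $R\to\infty$.

Let $\rho=x_0,x_1,\ldots$ be a line of descent. With probability $q_R(1)>0$ we
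have $x_R\in\zeta(1)$. From $(x_R,1)$, try to advance $k$ steps down the line
$j$ times in succession, each time by a path of the kind just described,
starting when the previous advance is first completed. These paths cannot leave
$\Tree(\rho)$, since each starts at level at least $R$. By the strong Markov
property, $\zeta$ contains $x_{R+jk}$ at some time in $[1,1+jR]$ with
probability at least $q_R(1)\,u_{k,R}^{\,j}$. Applying (A) to each of the $jR$
unit intervals gives
\[
q_R(1)\,u_{k,R}^{\,j}\ \le\ e\sum_{m=2}^{1+jR}q_{R+jk}(m)\ \le\
e\,jR\,\theta^{R+jk}.
\]
Take $j$th roots and let $j\to\infty$ to get $u_{k,R}\le\theta^k$. Then let
$R\to\infty$. \Cox

\noindent Proof of Theorem~\ref{main}: Since
$q_1(t)\ge e^{-2t}(1-e^{-\lambda t})$, which exceeds $n^{-1/2}$ for small $t$
and all large $\lambda$, Lemma~\ref{branch}(b) gives $\lambda_2<\infty$. It
remains to separate $\lambda_1$ from $\lambda_a$.

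Set $\lambda=\lambda_1$. The two lemmas give $u_k\le n^{-k}$. By (B), the
probability that some vertex is infected at arbitrarily large times is at most
$u_k$ for every $k$, so it is zero. Therefore each term of
\[
W(t)=\sum_x\P(x\in\xi(t))\,n^{-h(x)/2}
\]
tends to $0$ as $t\to\infty$. The geodesic from $\rho$ to $x$ goes up $i$ steps
and then down $j$ steps, for some $i,j\ge0$. There are at most $n^j$ vertices
with given $i$ and $j$, and each has level $j-i$. Hence
\begin{equation}\label{key}
\sum_x\,\sup_t\P(x\in\xi(t))\,n^{-h(x)/2}
\ \le\ \sum_{i,j\ge0}n^{j}\,n^{-(i+j)}\,n^{(i-j)/2}
\ =\ \sum_{i,j\ge0}n^{-(i+j)/2}\ <\ \infty ,
\end{equation}
and $W(t)\to0$ by dominated convergence.

Fix $t$ with $W(t)<1$. By (C), we still have $W(t)<1$ for some
$\lambda>\lambda_1$; work at that $\lambda$. The process started from $x$ has
expected weight $n^{-h(x)/2}W(t)$ at time $t$. So additivity and the Markov
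property give $\P(\rho\in\xi(jt))\le W(jt)\le W(t)^j$. By (A), $\rho$ is
infected during $[(j-1)t,jt]$ with probability at most $e^tW(t)^j$, which is
summable in $j$. Thus $\rho$ is almost surely healthy at all large times, and
$\lambda_a\ge\lambda>\lambda_1$. \Cox

\section{Location of the critical values}\label{bounds}

\begin{thm}\label{explicit}
For every $n\ge2$,
\begin{align*}
(i)\quad&\lambda_1\ge\frac1n\,;\\
(ii)\quad&\lambda_1\le\frac{\sqrt{9+16/(n-1)}-1}{2(n+1)}<\frac1{n-1}\,;\\
(iii)\quad&\lambda_a\ge\lambda_*:=\frac{2}{2\sqrt n-1+\sqrt{2n-1}}
  >\frac1{2\sqrt n}\,;\\
(iv)\quad&\lambda_2\le\min\Big(2,\frac1{\sqrt n-1}\Big);\\
(v)\quad&\lambda_a=\lambda_b=\lambda_2=\lambda_c .
\end{align*}
\end{thm}

This contains all seven parts of [Pe, Theorem 2.2]. The first two are the same.
The number $\lambda_*$ is the bound in Pemantle's fourth part with its
numerator rationalized. It equals $.561722\ldots$, $.425516\ldots$,
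$.354248\ldots$ for $n=2,3,4$, so $(iii)$ covers his third, fourth and fifth
parts. His sixth part, that $\lambda_2\le2$, that $\lambda_2\le4/(\sqrt n-4)$
for $n>16$, and that $\limsup\sqrt n\,\lambda_2\le e$, follows from $(iv)$. His
seventh, an upper bound on $\lambda_c$ that is at least $\lambda_2$, follows
from $(v)$.

The improvements are known. The bound $1/(\sqrt n-1)$ is in [Li2], and [Fe]
improves it for large $n$. Part $(v)$ is Zhang's theorem [Zh], and our proof of
it follows [SS]. The proof of $(i)$ and $(iii)$ is a symmetric form of
Pemantle's idea of discounting adjacent infections.

\medskip\noindent Proofs:

\medskip\noindent$(i)$ and $(iii)$: Let $p_x=\P(x\in\xi(t))$ and, for neighbors
$x\sim y$, let $p_{xy}=\P(x,y\in\xi(t))$. The forward equations give
\[
p_x'=-p_x+\lambda\sum_{y\sim x}(p_y-p_{xy}),\qquad
p_{xy}'\ge-2p_{xy}+\lambda(p_x+p_y-2p_{xy}).
\]
Let $Q=\sum(r^{h(x)}+r^{h(y)})p_{xy}$, summed over unoriented edges. Charging
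each edge to its lower endpoint shows that $Q\le(1+1/r)W_r$. With $\mu$ as in
(C), summing the equations gives
\[
W_r'=(\lambda\mu-1)W_r-\lambda Q,\qquad
Q'\ge\lambda(n+1+\mu)W_r-(2+2\lambda)Q .
\]
(Read these in integrated form; all sums converge by (C).) For
$b=\lambda/(2+2\lambda)$ the terms in $Q$ cancel, leaving
\[
(W_r-bQ)'\le-\kappa W_r,\qquad\mbox{where }\ 
\kappa=1-\lambda\mu+b\lambda(n+1+\mu).
\]
If $b(1+1/r)\le1$ then $W_r-bQ\ge0$. If also $\kappa>0$, it follows that
$\int_0^\infty W_r(t)\,dt\le1/\kappa$.

For $r=1$ we have $2b<1$ and $\kappa=(1-n\lambda)/(1+\lambda)$. So
$\E|\xi(t)|$ is integrable when $\lambda<1/n$, and the process dies out. This
is $(i)$.

For $r=1/\sqrt n$ we have
\[
(2+2\lambda)\kappa=(\sqrt n-1)^2\lambda^2-(4\sqrt n-2)\lambda+2,
\]
and the smaller root of the right side is $\lambda_*$. For $\lambda<\lambda_*$
we also have $\lambda(\sqrt n-1)\le2$, which is the condition
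$b(1+1/r)\le1$. So $\P(\rho\in\xi(t))$ is integrable. By (A), $\rho$ is
infected during $[j,j+1]$ with probability at most
$e^2\int_{j+1}^{j+2}\P(\rho\in\xi(t))\,dt$. The Borel--Cantelli lemma gives
$(iii)$. \Cox

\noindent$(ii)$ and $(iv)$: Let $y\sim x\sim z$ with $y\ne z$, and let $a$ be
the probability that $z$ is ever infected starting from $\{x,y\}$. When a
vertex other than $\rho$ first enters $\xi$, its neighbor toward $\rho$ is also
infected. The strong Markov property therefore gives
\begin{equation}\label{chain}
u_k\ge u_1a^{k-1}\qquad(k\ge1).
\end{equation}
Put $D=1+(n+1)\lambda$. Conditioning on the first jump from $\{x\}$ and from
$\{x,y\}$ gives
\begin{equation}\label{step}
Du_1=\lambda(1+na),\qquad
(\lambda+2)a\ \ge\ \lambda+u_1+u_2\ \ge\ \lambda+u_1(1+a).
\end{equation}
In the second relation we dropped the jumps that infect a vertex other than
$z$, since after such a jump the chance of reaching $z$ is still at least $a$.

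At $\lambda=\lambda_1$ we know $u_k\le n^{-k}$, so $a\le1/n$ by (\ref{chain}).
Hence
\[
(1+a)(1+na)=(1-a)(1-na)+2(n+1)a\ \ge\ 2(n+1)a .
\]
Substituting for $u_1$ in (\ref{step}) and dividing by $a$ now yields
\[
\lambda+2\ \ge\ n\lambda+\frac{2(n+1)\lambda}{D}\ =\ n\lambda+2-\frac2D .
\]
That is, $(n+1)\lambda^2+\lambda\le2/(n-1)$. Solving this quadratic inequality,
and noting that it fails at $\lambda=1/(n-1)$, gives $(ii)$.

If $\lambda<\lambda_2$, then Lemmas~\ref{branch}(b) and~\ref{hit} give
$u_k\le n^{-k/2}$. So $u_1$ and, by (\ref{chain}), $a$ are at most $n^{-1/2}$.
Since $u_1\ge\lambda/(1+\lambda)$, we get $\lambda\le1/(\sqrt n-1)$. Also
$\lambda<2$, for otherwise $u_1\ge2/3$ and (\ref{step}) gives
$a\ge(\lambda+u_1)/(\lambda+2-u_1)\ge4/5>n^{-1/2}$. This is $(iv)$. \Cox

\noindent$(v)$: Let $\lambda>\lambda_a$, and let $p>0$ be the probability that
$\rho\in\xi(t)$ for arbitrarily large $t$. By (B), $u_k\ge p$ for all $k$, so
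$u_k>n^{-k/2}$ for large $k$. Lemmas~\ref{hit} and~\ref{branch}(b) then give
$\delta:=\inf_s\P(\rho\in\zeta(s))>0$. Given $\epsilon>0$, choose a finite set
$C$ of vertices on one level with $(1-\delta)^{|C|}<\epsilon$. The subtrees
$\Tree(x)$, $x\in C$, are disjoint, so
\begin{equation}\label{return}
\P(\xi^C(s)\cap C\ne\emptyset)\ge1-\epsilon\quad\mbox{for all }s\ge0 .
\end{equation}

Let $\alpha(A)$ be the probability that $\xi^A$ survives. From any nonempty
state, some vertex is infected at arbitrarily large times with probability at
least $p$. By L\'evy's zero-one law this happens almost surely on survival. So
by (B), a surviving process almost surely contains $C$ at some integer time.

Now fix a set $A$ and a finite set $B$. Run the process forward from
$A\times\{0\}$ and the dual backward from $B\times\{t\}$. Let $\sigma$ and
$\tau$ be the first integer running times at which they contain $C$. For
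integers $i,j\le t/2$, the events $\{\sigma=i\}$ and $\{\tau=j\}$ and the
graphical representation on $(i,t-j)$ are independent. Applying (\ref{return})
on that interval and summing over $i$ and $j$ gives the first inequality in
\begin{align*}
(1-\epsilon)\,\P(\sigma\le t/2)\,\P(\tau\le t/2)
&\le\P(\xi^A(t)\cap B\ne\emptyset)\\
&\le\P(\xi^A(t/2)\ne\emptyset)\,\P(\xi^B(t/2)\ne\emptyset).
\end{align*}
The second holds because both processes must live for time $t/2$. Letting
$t\to\infty$ and then $\epsilon\to0$ shows that
$\P(\xi^A(t)\cap B\ne\emptyset)\to\alpha(A)\alpha(B)$. The case $A=\Tree$
identifies $\alpha(B)$ as $\overline\mu\{\eta:\eta\cap B\ne\emptyset\}$. These
probabilities determine the finite-dimensional distributions, so the law of
$\xi^A(t)$ converges to
$\alpha(A)\overline\mu+(1-\alpha(A))\delta_\emptyset$. Since
$\alpha(\{\rho\})\ge p>0$, the law of $\xi(t)$ given $\xi(t)\ne\emptyset$
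converges to $\overline\mu\ne\delta_\emptyset$. Thus $\lambda_c\le\lambda_a$,
which proves $(v)$. \Cox

\end{document}
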